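# Periodic orbits of non-resonant magnetic fields on flat tori, without Floer homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frauenfelder, Merry and Paternain proved that $N$ interacting particles in a non-resonant periodic magnetic field have at least $2N+1$ contractible periodic motions, and generically at least $2^{2N}$. They also proved that a nondegenerate non-contractible motion is never alone in its homotopy class. Their proof constructs and computes a Novikov Floer homology. We prove these theorems in full using only the Brouwer degree, the classical Morse inequalities and Sard's theorem. The argument also works under two weaker non-resonance conditions.

## 1. Introduction

Let $n=2N$. Identify $\mathbb R^n$ with $\mathbb C^N$, and write points of $\mathbb T^n=\mathbb R^n/\mathbb Z^n$ as $x=(x_1,\dots,x_N)$ with $x_j\in\mathbb T^2$. Real coordinates carry upper indices. Fix a period $\tau>0$, field strengths $a_j\in C^\infty(\mathbb T^2,\mathbb R)$, and a potential $V\in C^\infty(\mathbb R/\tau\mathbb Z\times\mathbb T^n,\mathbb R)$. Put
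$$Y(x)=\operatorname{diag}\big(ia_1(x_1),\dots,ia_N(x_N)\big),\qquad \sigma_x(v,v')=\langle Y(x)v,v'\rangle .$$
The Hamiltonian system of $\frac12|p|^2+V$ with magnetic form $\sigma$ is
$$\ddot x+Y(x)\dot x+\nabla V(t,x)=0. \tag{1}$$
Its solutions exist for all time, because $\frac{d}{dt}|\dot x|^2=-2\langle\nabla V,\dot x\rangle$.

Let $\mathcal P^h$ be the set of $\tau$-periodic solutions in the homotopy class $h\in\mathbb Z^n$. Such a solution is *nondegenerate* if $1$ is not an eigenvalue of its linearized time-$\tau$ map. Equivalently, the linearization of (1) has no nonzero $\tau$-periodic solution.

The field is *non-resonant* if
$$\tau a_j(y)\notin2\pi\mathbb Z\qquad\text{for all } j \text{ and all } y\in\mathbb T^2. \tag{NR}$$
Since $\mathbb T^2$ is connected, this is the condition of [FMP, Definitions 1.1 and 1.2].

**Theorem 1** ([FMP, Theorems A+ and B+]). *Assume* (NR).

* **(a)** *For every $V$, we have $\#\mathcal P^0\ge n+1$.*
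* **(b)** *If all elements of $\mathcal P^0$ are nondegenerate, then $\#\mathcal P^0\ge2^n$. This is the case for an open dense set of potentials $V$.*
* **(c)** *If $\mathcal P^h$ contains a nondegenerate solution, then $\#\mathcal P^h\ge2$.*

### Previous proofs

The proof in [FMP] builds a Floer complex over a Novikov ring on a non-compact phase space. It needs uniformly tame almost complex structures and the Abbondandolo–Schwarz $L^\infty$ estimates for Floer cylinders. It then needs continuation maps for a varying symplectic form and a Morse–Bott computation. For (a), it refers to a further Floer-theoretic cup-length argument [LO, AH]. Albers and Hein note in [AH, §2.2] that their method applies in this Floer setting. I know of no other proof of the full theorem.

For weak fields the Lagrangian action is bounded below, and classical Morse theory applies [FMP0, Appendix A]. For stronger fields the action is unbounded below, and [FMP, Remark 1.4] sets the Lagrangian approach aside for that reason.

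### What is new

We prove Theorem 1 with no Floer theory and no partial differential equations. The proof rests on three observations.

1. The velocity bound for periodic solutions needs only the *velocity* to be periodic. So the class $h$ can be moved continuously to infinity in $\mathbb R^n$, and (c) becomes a finite-dimensional degree argument.
2. The Lagrangian action differs from a nondegenerate quadratic form of finite index by a term of linear growth. It is therefore a saddle over $\mathbb T^n$, and no lower bound is needed.
3. For such a saddle, the bound $n+1$ follows from the degree of one explicit map built from the gradient flow.

The complete proof occupies Sections 2–5. Section 6 is not needed for it and gives two extensions. One requires non-resonance only of the *mean* of a nowhere vanishing field. The other covers the non-product fields left open in [FMP, Remark 2.5].

Several ideas are borrowed, although everything we need from them is proved below.

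* The integrating factor in Lemma 1 and the Fourier expansion in Lemma 3 appear in [FMP]. The Palais–Smale property is stated there, with a sketch, as Theorem 5.2.
* Counting critical points of saddles over tori goes back to Conley and Zehnder [CZ]; see also [Ch, Li].
* Flow lines with incidence conditions at widely spaced times are used in [Sc, AH].
* Section 5 is a version of a standard transversality argument; compare [We].

### Standard tools

We quote only the following textbook results.

**Degree** [Do, Hi]. Let $G$ be a continuous map from a compact oriented manifold $X$, possibly with boundary, to an oriented manifold of the same dimension. The degree of $G$ at a point $y\notin G(\partial X)$ is unchanged when $G$ and $y$ vary continuously subject to this condition. It is $0$ if $y$ has no preimage. It is $\pm1$ if $y$ has exactly one preimage and $G$ is a local diffeomorphism there.

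**Morse inequalities** [Pa]. Let $S$ be a smooth function on a complete Riemannian Hilbert manifold. Suppose that $S$ satisfies the Palais–Smale condition and has invertible Hessian at every critical point. If $\alpha<\beta$ are regular values, then $S$ has at least $\dim H_*(\{S\le\beta\},\{S\le\alpha\};\mathbb Q)$ critical points.

**Parametric Sard theorem** [Hi]. If $0$ is a regular value of a smooth map $\Phi(s,z)$ between finite-dimensional manifolds, then it is a regular value of $\Phi(s,\cdot)$ for almost every $s$.

## 2. The velocity bound and the second solution

**Lemma 1.** *There is a constant $C$ such that, for every continuous path $x:[0,\tau]\to\mathbb T^n$ and every $p\in H^1([0,\tau],\mathbb R^n)$ with $p(0)=p(\tau)$,*
$$\|p\|_{L^\infty}\le C\,\|\dot p+Y(x)p\|_{L^1}.$$

*Proof.* Let $r=\|\dot p+Y(x)p\|_{L^1}$. By (NR), $\varepsilon=\min_{j,y}|e^{i\tau a_j(y)}-1|$ is positive. Fix $j$ and put $b(t)=\int_0^ta_j(x_j)\,ds$. The derivative of $e^{ib}p_j$ is $e^{ib}(\dot p_j+ia_j(x_j)p_j)$, so
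$$|e^{ib(t)}p_j(t)-p_j(0)|\le r\qquad\text{for all }t .$$
By the mean value theorem, $b(\tau)$ is a value of $\tau a_j$. Taking $t=\tau$ therefore gives $|p_j(0)|\le r/\varepsilon$. Hence $|p_j(t)|\le r+r/\varepsilon$ for all $t$. ∎

Use the solutions of (1) to define the smooth map
$$F_V:\mathbb T^n\times\mathbb R^n\to\mathbb R^n\times\mathbb R^n,\qquad \big(x(0),\dot x(0)\big)\mapsto\Big(\int_0^\tau\dot x\,dt,\ \ \dot x(\tau)-\dot x(0)\Big).$$
Then $\mathcal P^h$ is identified with $F_V^{-1}(h,0)$. The derivative of $F_V$ is the linearized time-$\tau$ map minus the identity. So a periodic solution is nondegenerate exactly when it is a regular point of $F_V$. Lemma 1 with $p=\dot x$ shows that
$$F_V^{-1}(\mathbb R^n\times\{0\})\ \text{ lies in a compact set depending only on a bound for }\|\nabla V\|_{L^\infty}. \tag{2}$$

**Proof of (c).** Choose a closed ball $B\subset\mathbb R^n$ such that the interior of $\Omega=\mathbb T^n\times B$ contains the set in (2). The degree of $F_V|_\Omega$ at $(y,0)$ is then defined for all $y\in\mathbb R^n$, so it is independent of $y$. It vanishes for large $y$, because $F_V(\Omega)$ is bounded. If $\mathcal P^h$ consisted of a single nondegenerate solution, the degree at $(h,0)$ would be $\pm1$. ∎

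## 3. The action is a saddle

Let $E$ be the Hilbert space of maps $u\in H^1(\mathbb R/\tau\mathbb Z,\mathbb R^n)$ with mean zero, normed by $\|u\|=\|\dot u\|_{L^2}$. Every contractible $H^1$ loop can be written uniquely as $x=q+u$ with
$$(q,u)\in M:=\mathbb T^n\times E .$$
Let $\bar a_j,\bar Y,\bar\sigma$ denote means over the torus. A closed form on a torus is cohomologous to its mean, so $\sigma=\bar\sigma+d\theta$ for a smooth 1-form $\theta$ on $\mathbb T^n$. Define
$$Q(u)=\frac12\int_0^\tau\big(|\dot u|^2+\langle\bar Yu,\dot u\rangle\big)dt,\qquad S(x)=Q(u)+\int_0^\tau\big(\theta_x(\dot x)-V(t,x)\big)dt .$$
The function $S$ is smooth on $M$, because $H^1$ embeds in $C^0$ and the last integrand is affine in $\dot x$. Integration by parts gives
$$dS(x)\xi=\int_0^\tau\big(\langle\dot x,\dot\xi\rangle-\langle f,\xi\rangle\big)dt,\qquad f:=Y(x)\dot x+\nabla V(t,x). \tag{3}$$
Weak solutions of (1) are smooth, so the critical set of $S$ is $\mathcal P^0$. Formula (3) also gives $\|\nabla S\|\le \text{const}\cdot(1+\|u\|)$. Hence the flow $\varphi_s$ of $-\nabla S$ exists for all time.

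**Lemma 2** (Palais–Smale). *Every sequence in $M$ along which $\nabla S\to0$ has a convergent subsequence.*

*Proof.* Let $f_0$ be the time average of $f$. Let $w\in E$ be the periodic solution of $-\ddot w=f-f_0$, and put $p=\dot w$. By (3),
$$\nabla S(q,u)=(-\tau f_0,\ u-w).$$
So along the sequence, $f_0\to0$ and $\dot x-p\to0$ in $L^2$. Therefore
$$\dot p+Y(x)p=Y(x)(p-\dot x)-\nabla V(t,x)+f_0$$
is bounded in $L^2$. By Lemma 1, $p$ is bounded in $L^\infty$, and so $\dot p$ is bounded in $L^2$. By Arzelà–Ascoli, $p$ converges uniformly along a subsequence. Then $\dot u=\dot x$ converges in $L^2$, which means that $u$ converges in $E$. The factor $\mathbb T^n$ is compact. ∎

In proving the lower bounds in (a) and (b), we may assume that $S$ has finitely many critical points. We do so until the end of Section 4.

**Lemma 3.** *There are an orthogonal projection $P$ of $E$ onto a finite-dimensional subspace $E^-$, a closed ball $D\subset E^-$ about $0$, and regular values $\alpha<\beta$ of $S$ such that, with $X=\mathbb T^n\times D$,*
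$$S>\alpha\ \text{ wherever } Pu=0,\qquad S<\alpha\ \text{ on }\partial X,\qquad S<\beta\ \text{ on }X .$$

*Proof.* Expand $\dot u_j=\tau^{-1/2}\sum_\omega v_{j\omega}e^{i\omega t}$, where $\omega$ runs over $\frac{2\pi}{\tau}\mathbb Z\setminus\{0\}$. Then
$$\|u\|^2=\sum_{j,\omega}|v_{j\omega}|^2,\qquad Q(u)=\frac12\sum_{j,\omega}\Big(1+\frac{\bar a_j}{\omega}\Big)|v_{j\omega}|^2 .$$
The mean $\bar a_j$ is a value of $a_j$, so $\tau\bar a_j\notin2\pi\mathbb Z$. Thus no coefficient $1+\bar a_j/\omega$ vanishes. The coefficients tend to $1$ as $|\omega|\to\infty$.

Let $E^-$ be the span of the finitely many modes with negative coefficient. For some $\kappa>0$ we have $Q\le-\kappa\|u\|^2$ on $E^-$ and $Q\ge\kappa\|u\|^2$ on $\ker P$. Since $\theta$ and $V$ are bounded,
$$|S(q,u)-Q(u)|\le \text{const}\cdot(1+\|u\|).$$
Hence $S$ is bounded below on $\mathbb T^n\times\ker P$, and $S\to-\infty$ uniformly in $q$ as $\|u\|\to\infty$ in $E^-$. Now choose $\alpha$, then $D$, then $\beta$. ∎

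If $E^-=0$, then $X=\mathbb T^n$ and $\partial X$ is empty. The arguments below include this case.

## 4. Counting critical points

**Proof of (a).** Regard the coordinates $q^1,\dots,q^n\in\mathbb R/\mathbb Z$ and the projection $P$ as maps on $M$. Since the critical set is finite, we can choose $c\in\mathbb T^n$ so that the closed set
$$W=\{q^1=c^1\}\cup\dots\cup\{q^n=c^n\}\subset M$$
contains no critical point. By Lemma 2, there is $\delta>0$ such that $\|\nabla S\|\ge\delta$ on the $\delta$-neighbourhood $W_\delta$ of $W$.

For $T\ge0$ define $G_T:X\to\mathbb T^n\times E^-$ by
$$G_T(z)=\Big(q^1(\varphi_Tz),\ q^2(\varphi_{2T}z),\ \dots,\ q^n(\varphi_{nT}z),\ P(\varphi_{(n+1)T}z)\Big).$$
A flow line starting on $\partial X$ stays in $\{S<\alpha\}$, where $P\neq0$. So $(c,0)\notin G_T(\partial X)$ for all $T$. Since $G_0$ is the inclusion, every $G_T$ has nonzero degree at $(c,0)$ and therefore takes this value.

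Thus for each $T>0$ there is a flow line $\gamma(s)=\varphi_sz$, with $z\in X$, that meets $W$ at the times $T,2T,\dots,nT$ and meets $\{P=0\}$ at time $(n+1)T$. By Lemma 3,
$$\int_0^{(n+1)T}\|\nabla S(\gamma)\|^2\,ds=S(\gamma(0))-S\big(\gamma((n+1)T)\big)<\beta-\alpha .$$
For each $l=0,\dots,n$ we can therefore pick $s_l\in[lT,(l+1)T]$ such that $z_l=\gamma(s_l)$ satisfies
$$\|\nabla S(z_l)\|^2\le(\beta-\alpha)/T .$$

For large $T$, the points $z_l$ lie outside $W_\delta$. Between $z_{l-1}$ and $z_l$ the flow line meets $W$, so it travels a length at least $\delta$ inside $W_\delta$. Hence
$$S(z_{l-1})-S(z_l)=\int_{s_{l-1}}^{s_l}\|\nabla S(\gamma)\|\,\|\gamma'\|\,ds\ge\delta^2\qquad(l=1,\dots,n).$$
By Lemma 2, along some sequence $T\to\infty$ the points $z_0,\dots,z_n$ converge to critical points. Their critical values are strictly decreasing, so these $n+1$ critical points are distinct. ∎

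**Proof of the bound in (b).** Differentiate (3) at a critical point. Since $H^1$ embeds compactly in $L^2$, the Hessian is the identity plus a compact operator. Its kernel consists of the $\tau$-periodic solutions of the linearization of (1). So the Hessian is invertible at every nondegenerate solution, and by Lemma 2 the Morse inequalities apply.

Lemma 3 gives maps of pairs
$$(X,\partial X)\ \hookrightarrow\ \big(\{S\le\beta\},\{S\le\alpha\}\big)\ \xrightarrow{\ (q,u)\mapsto(q,Pu)\ }\ \mathbb T^n\times\big(E^-,E^-\setminus\{0\}\big).$$
The composite is the inclusion of $\mathbb T^n\times(D,\partial D)$, which is an isomorphism on homology. So the first map is injective on homology. By the Künneth formula, $H_*(X,\partial X;\mathbb Q)$ has dimension $2^n$. Hence $S$ has at least $2^n$ critical points. ∎

## 5. Genericity

It remains to show that $0$ is a regular value of $F_V$ for an open dense set of $V$. Openness follows from (2), because on compact sets $F_V$ and its derivative depend continuously on $V$.

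For density, fix $V$ and a zero $z$ of $F_V$. Let $x$ be the corresponding solution, and write $L\xi=0$ for the linearization of (1) along $x$. For any potential $U$,
$$\frac{d}{ds}\Big|_{s=0}F_{V+sU}(z)=\big(\xi(\tau),\dot\xi(\tau)\big),\qquad\text{where } L\xi=-\nabla U(t,x(t)),\quad \xi(0)=\dot\xi(0)=0 .$$

Every vector of $\mathbb R^{2n}$ arises in this way. Indeed, solve $L\eta=0$ on $[0,\tau]$ with that vector as final data. Put $\xi=\chi\eta$, where $\chi$ is a smooth function equal to $0$ near $0$ and to $1$ near $\tau$. Then $g=L\xi$ vanishes near both endpoints, so
$$U(t,y)=-\frac1{2\pi}\sum_{l=1}^n g^l(t)\,\sin\big(2\pi(y^l-x^l(t))\big)$$
defines a smooth $\tau$-periodic potential. It satisfies $-\nabla U(t,x(t))=g(t)$, as required.

The set $F_V^{-1}(0)$ is compact, and surjectivity is an open condition. So there are finitely many potentials $U_1,\dots,U_m$ such that
$$\Phi(s,z)=F_{V+s_1U_1+\dots+s_mU_m}(z)$$
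is a submersion at every point of $\{0\}\times F_V^{-1}(0)$. By (2), it is then a submersion at all its zeros with $|s|$ small. By the parametric Sard theorem, $0$ is a regular value of $\Phi(s,\cdot)$ for almost every small $s$. This proves density and completes the proof of Theorem 1. ∎

## 6. Two extensions

**Theorem 2.** *The conclusions of Theorem 1 hold if* (NR) *is replaced by either of the following conditions.*

* **(i)** *Each $a_j$ vanishes nowhere, and $\tau\bar a_j\notin2\pi\mathbb Z$.*
* **(ii)** *The form $\sigma=\langle Y\cdot,\cdot\rangle$ is any closed 2-form on $\mathbb T^n$ with the following property. For some $\varepsilon>0$ and every smooth $\tau$-periodic loop $x$, the solution $R_x$ of $\dot R=R\,Y(x)$, $R(0)=I$, satisfies $|R_x(\tau)v-v|\ge\varepsilon|v|$ for all $v$.*

Both conditions follow from (NR). For a non-constant, nowhere vanishing field, (NR) fails for all large $\tau$, whereas (i) excludes only a discrete set of periods. Condition (ii) is that of [FMP, Remark 2.5], where the Floer homology could be defined but not computed.

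*Proof.* We used (NR) in two ways. Lemma 3 needs $\bar Y=\operatorname{diag}(i\bar a_j)$ in some orthonormal basis, with $\tau\bar a_j\notin2\pi\mathbb Z$. Lemma 1 was applied in (2) and in Lemma 2, both times only through the following consequence.

> **(B)** Let $x_m$ and $p_m$ be $H^1$ paths on $[0,\tau]$ with $p_m(0)=p_m(\tau)$. If $\dot x_m-p_m$ and $\dot p_m+Y(x_m)p_m$ are bounded in $L^1$, then $p_m$ is bounded in $L^\infty$.

*Case (i).* Only (B) needs proof. Work in one complex coordinate and drop the index $j$. Put $b_m(t)=\int_0^ta(x_m)\,ds$. As in Lemma 1, $e^{ib_m}p_m-p_m(0)$ is uniformly bounded. So if (B) fails, then along a subsequence $r_m=|p_m(0)|\to\infty$, and by Arzelà–Ascoli
$$b_m\to b,\qquad p_m/r_m\to w=w_0e^{-ib}\qquad\text{uniformly, with }|w_0|=1 .$$
It follows that $b(\tau)\in2\pi\mathbb Z$ and that $\dot x_m/r_m\to w$ in $L^1$.

Fix $k\in\mathbb Z^2\setminus\{0\}$. Since $a$ has constant sign and is bounded away from zero, $b$ is strictly monotone. Hence $\langle k,w\rangle$ has only finitely many zeros. Put $\psi_m=e^{2\pi i\langle k,x_m\rangle}$. Since $\psi_m/r_m\to0$ uniformly, its derivative
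$$2\pi i\,\langle k,\dot x_m/r_m\rangle\,\psi_m$$
tends to $0$ in the sense of distributions. So every weak-$*$ limit point $\psi$ of $(\psi_m)$ in $L^\infty$ satisfies $\langle k,w\rangle\psi=0$, and therefore $\psi=0$. In particular, $\int_0^\tau\psi_m\,dt\to0$.

Summing over the absolutely convergent Fourier series of $a$ gives
$$b(\tau)=\lim_{m}\int_0^\tau a(x_m)\,dt=\tau\bar a\notin2\pi\mathbb Z,$$
which is a contradiction.

*Case (ii).* The matrices $R_x(t)$ are orthogonal. If $Y(x_m)\to A$ weak-$*$ in $L^\infty$, then $R_{x_m}$ converges uniformly to the solution of $\dot R=RA$, $R(0)=I$. This follows from Arzelà–Ascoli by passing to the limit in the integral equation. So the inequality in (ii) passes to such limits. We use this twice.

First, every continuous path is an almost-everywhere limit of smooth loops. So the inequality holds for all continuous paths. The proof of Lemma 1 then applies with $R_x$ in place of $e^{ib}$, and (B) follows.

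Second, take the loops $x_m(t)=(m,m^2,\dots,m^n)\,t/\tau$. For each $k\in\mathbb Z^n\setminus\{0\}$ we have $|\langle k,\dot x_m\rangle|\to\infty$. The Fourier series of $Y$ and the Riemann–Lebesgue lemma then give $Y(x_m)\to\bar Y$ weak-$*$. Hence $e^{\tau\bar Y}-I$ is invertible. The normal form $\operatorname{diag}(i\bar a_j)$ of the skew-symmetric matrix $\bar Y$ therefore has $\tau\bar a_j\notin2\pi\mathbb Z$, as Lemma 3 requires. ∎

## References

[AH] P. Albers and D. Hein, *Cuplength estimates in Morse cohomology*, J. Topol. Anal. 8 (2016); arXiv:1310.5080.

[Ch] K.-C. Chang, *On the periodic nonlinearity and the multiplicity of solutions*, Nonlinear Anal. 13 (1989), 527–537.

[CZ] C. Conley and E. Zehnder, *The Birkhoff–Lewis fixed point theorem and a conjecture of V. I. Arnold*, Invent. Math. 73 (1983), 33–49.

[Do] A. Dold, *Lectures on Algebraic Topology*, Springer, 1972.

[FMP] U. Frauenfelder, W. J. Merry and G. P. Paternain, *Floer homology for non-resonant magnetic fields on flat tori*, Nonlinearity 28 (2015); arXiv:1305.3141. Numbering refers to the arXiv version.

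[FMP0] U. Frauenfelder, W. J. Merry and G. P. Paternain, *Floer homology for magnetic fields with at most linear growth on the universal cover*, J. Funct. Anal. 262 (2012), 3062–3090.

[Hi] M. W. Hirsch, *Differential Topology*, Springer, 1976.

[Li] J. Q. Liu, *A generalized saddle point theorem*, J. Differential Equations 82 (1989), 372–385.

[LO] H. V. Lê and K. Ono, *Cup-length estimates for symplectic fixed points*, in Contact and Symplectic Geometry, Cambridge University Press, 1996.

[Pa] R. S. Palais, *Morse theory on Hilbert manifolds*, Topology 2 (1963), 299–340.

[Sc] M. Schwarz, *A quantum cup-length estimate for symplectic fixed points*, Invent. Math. 133 (1998), 353–397.

[We] J. Weber, *Perturbed closed geodesics are periodic orbits: index and transversality*, Math. Z. 241 (2002).
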